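\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\seq{\subseteq}
\def\inv{^{-1}}
\def\smd{\mathbin{\triangle}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\N{\mathbb{N}}

\title{Stability in a group: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Conant's structure theorem for left-invariant Boolean algebras of sets $A$ in a group such that $xy\in A$ has no infinite half-graph. Such an algebra carries exactly one left-invariant probability measure, the sets of positive measure are the generic ones, and every set is almost a union of cosets of a finite-index subgroup lying in the algebra. The main step is to find one finite set meeting all generic members of an invariant stable family. The only outside results used are Ramsey's theorem and Zorn's lemma.
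\end{abstract}

\maketitle

\section{Introduction}

Stable group theory shows that sets which do not encode an order look, up to a negligible error, like unions of cosets. Here ``negligible'' means non-generic, where a subset $A$ of a group $G$ is \textbf{generic} if $G=FA$ for some finite $F\seq G$. For groups definable in stable theories this is classical \cite{Poizat}, and Hrushovski and Pillay \cite{HP} developed the theory for a single stable formula. Conant, Pillay, and Terry \cite{CPT} used the local theory to prove a regularity lemma for stable subsets of finite groups.

All of this work assumes a finite bound on the length of the orders encoded. In \cite{Con}, Conant removed the bound. Say that $A\seq G$ is \textbf{stable} if there is no infinite linear order $I$ with elements $a_i,b_i\in G$, for $i\in I$, satisfying
\[
a_ib_j\in A\iff i\leq j.
\]
Throughout, measures are finitely additive. The main theorem of \cite{Con} is as follows.

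\begin{theorem}[{Conant \cite[Theorem 1.1]{Con}}]\label{thm:main}
Let $\cB$ be a left-invariant Boolean algebra of stable subsets of a group $G$.
\begin{enumerate}[$(a)$]
\item $\cB$ carries exactly one left-invariant probability measure $\mu$.
\item A set in $\cB$ has positive measure precisely when it is generic.
\item For each $A\in\cB$ there are a finite-index subgroup $H\in\cB$ and a union $Y$ of left cosets of $H$ with $\mu(A\smd Y)=0$. If $Y$ consists of $m$ cosets, then $\mu(A)=\mu(Y)=m/[G:H]$.
\end{enumerate}
When $\cB$ is bi-invariant, so is $\mu$, no other probability measure on $\cB$ is right-invariant, and $H$ can be taken normal.
\end{theorem}

The proof in \cite{Con} is dynamical. It identifies the Ellis semigroup of the Stone space of $\cB$, and uses definability of types and symmetry of forking (see \cite{BY}) to show that this flow is weakly almost periodic. The structure theory and unique ergodicity theorem of Ellis and Nerurkar \cite{EN} then give the measure and a profinite group, from which $H$ is extracted. The later extension to stable functions by Conant and Pillay \cite{CP} also rests on \cite{EN}. Alternatively, the existence of $\mu$ follows from Grothendieck's double limit criterion \cite{Gro} and Ryll-Nardzewski's fixed point theorem \cite{RN}.

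Our purpose is to prove Theorem \ref{thm:main} without any of these tools. We fix a maximal proper right-invariant ideal of subsets of $G$, and call the sets outside it large. A short induction shows that, for any right-invariant stable family of sets, \emph{a single finite set meets all of the large members} (Proposition \ref{prop:net}). Applied to the sets $Ax$, this shows that a stable set is large exactly when it is generic. Applied to the sets $Ax\setminus Ay$, it shows in one stroke that the stabilizer of $A$ modulo the ideal has finite index and lies in $\cB$. The measure comes last, and is defined by counting cosets.

The closest earlier argument is Conant's quantitative treatment \cite[Sections 3 and 4.2]{ConQ} of subsets of finite groups with no half-graph of a fixed size $k$. Kohlenbach, Neri, and Wei \cite{KNW} adapted it to groups equipped with a bi-invariant measure. Several of our steps have counterparts in \cite{ConQ}: building a half-graph from translates of the sets $Ax\smd Ay$, defining the right stabilizer from a finite sample, and showing that $A$ splits no coset of it. That proof starts from an invariant measure, and obtains genericity, finite index, and definability from three theorems of VC-theory. The hypotheses of Theorem \ref{thm:main} supply neither a measure nor a bound $k$. Our contribution is that the maximal ideal and Proposition \ref{prop:net} replace both. Other borrowed ideas are credited where they occur.

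The two further theorems in the introduction of \cite{Con} follow quickly, so we include them. A \textbf{generic type} of $\cB$ is an ultrafilter of $\cB$ all of whose members are generic. Given generic types $p,q$, write
\[
p\ast q=\big\{A\in\cB:\{x\in G:x\inv A\in q\}\in p\big\}.
\]

\begin{theorem}[{\cite[Theorem 1.2]{Con}}]\label{thm:types}
In the setting of Theorem \ref{thm:main}, assume that among the finite-index subgroups in $\cB$ there is a smallest one, $G^0$. Then each left coset $C$ of $G^0$ lies in exactly one generic type $p_C$, and $C\mapsto p_C$ is a $G$-equivariant bijection from $G/G^0$ to the set of generic types. In particular, $p_{aG^0}$ has stabilizer $aG^0a\inv$. If $\cB$ is bi-invariant, then $G^0$ is normal and $p_C\ast p_{C'}=p_{CC'}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{Con}}]\label{thm:formula}
Let $\cB$ be the Boolean algebra generated by a left-invariant stable family of subsets of $G$ (see Definition \ref{def:family}). Then $\cB$ consists of stable sets, and there is a smallest finite-index subgroup in $\cB$.
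\end{theorem}

Section \ref{sec:prelim} contains two lemmas on stable families and one on ideals. We prove Theorem \ref{thm:main} in Section \ref{sec:stable}, and Theorems \ref{thm:types} and \ref{thm:formula} in Section \ref{sec:CC}.

\section{Preliminaries}\label{sec:prelim}

From now on $G$ is a fixed group.

\subsection{Stable families}

\begin{definition}\label{def:family}
A \textbf{half-graph} in a family $\cD\seq\cP(G)$ is a sequence of pairs $(b_i,D_i)\in G\times\cD$, indexed by a linear order, such that $b_j\in D_i\iff i\leq j$. The family is \textbf{stable} if it has no infinite half-graph.
\end{definition}

Up to reversing the order, this says that $\cD$ is the family of fibers of a stable relation in the sense of \cite{Con}.

\begin{remark}\label{rem:translates}
We have $a_ib_j\in A\iff b_j\in a_i\inv A\iff a_i\in Ab_j\inv$. So $A$ is stable if and only if its family of left translates is stable and, reversing the order, if and only if its family of right translates is stable. Inversion carries the left translates of $A$ to the right translates of $A\inv$. Hence $A\inv$ is stable whenever $A$ is.
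\end{remark}

The first lemma is standard.

\begin{lemma}\label{lem:ramsey}
If $\cD$ and $\cD'$ are stable, then so is $\{D\setminus D':D\in\cD,\ D'\in\cD'\}$.
\end{lemma}
\begin{proof}
Let $(b_i,D_i\setminus D'_i)_{i\in I}$ be an infinite half-graph. By Ramsey's theorem we may pass to an infinite suborder and reindex, so that $I$ is $\N$ or $-\N$ and the statement $b_j\in D_i$ has the same truth value for all $j<i$. If it is false, then $(b_i,D_i)_{i\in I}$ is a half-graph in $\cD$. If it is true, then $b_j\in D'_{i+1}\iff j\leq i$. So the pairs $(b_i,D'_{i+1})$ with $i,i+1\in I$, taken in reverse order, form an infinite half-graph in $\cD'$.
\end{proof}

The second lemma isolates a familiar induction. Versions of it prove definability of types \cite{Pillay}, and the existence of generic types in stable groups \cite[Chapter 5]{Poizat}. Note that no closure properties are required of $\cL$.

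\begin{lemma}\label{lem:ladder}
Let $\cD$ be a stable family, and let $\cL$ be any nonempty collection of nonempty subsets of $G$. Then there are $E\in\cL$ and a finite set $F\seq G$ such that every $D\in\cD$ with $D\cap E\in\cL$ meets $F$.
\end{lemma}
\begin{proof}
Suppose not, and pick $E_0\in\cL$. Given $E_n\in\cL$ and $b_0,\ldots,b_{n-1}$, choose $D_n\in\cD$ disjoint from $\{b_0,\ldots,b_{n-1}\}$ such that $E_{n+1}:=D_n\cap E_n$ is in $\cL$. Then choose $b_n\in E_{n+1}\seq D_0\cap\dots\cap D_n$. Now $b_j\in D_i\iff i\leq j$, contradicting stability.
\end{proof}

\subsection{Large and small sets}

An \textbf{ideal} is a nonempty collection of subsets of $G$ closed under subsets and finite unions. It is \textbf{proper} if it does not contain $G$. The ideal $\{\emptyset\}$ is proper and right-invariant, so by Zorn's lemma there is an ideal $\cI$ that is maximal among the proper right-invariant ideals. We fix one. (This is the Stone dual of choosing a minimal subflow, as is done in \cite{New} and \cite{Con}.)

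\begin{definition}
A subset of $G$ is \textbf{small} if it is in $\cI$, and \textbf{large} otherwise.
\end{definition}

\begin{lemma}\label{lem:ideal}
Let $E\seq G$.
\begin{enumerate}[$(a)$]
\item If $G=ET$ for some finite $T\seq G$, then $E$ is large.
\item If $E$ is large, then there is a finite $T\seq G$ such that, for every large $D\seq G$, the set $D\cap Et$ is large for some $t\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$ holds since $\cI$ is proper and right-invariant. For $(b)$, consider the sets $X$ such that $X\setminus ET$ is small for some finite $T$. They form a right-invariant ideal containing $\cI\cup\{E\}$, which contains $G$ by maximality. So $G\setminus ET$ is small for some finite $T$. If $D$ is large then so is $D\cap ET$, and hence so is some $D\cap Et$.
\end{proof}

\subsection{Periodic sets}\label{sec:periodic}

Call $Y\seq G$ \textbf{periodic} if it is a union of $m\geq 0$ left cosets of a finite-index subgroup $H$, and set $d(Y)=m/[G:H]$. Passing to a finite-index subgroup of $H$ does not change this ratio. By intersecting subgroups, we see that $d$ is well defined, and is a probability measure on the Boolean algebra of periodic sets. The algebra and the measure are bi-invariant, since $g(aH)h=(gah)(h\inv Hh)$. Finitely many right translates of $aH$ cover $G$, so \emph{every nonempty periodic set is large}.

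\section{Stable subsets of groups}\label{sec:stable}

\subsection{Generic stable sets}

\begin{proposition}\label{prop:net}
If $\cD$ is a right-invariant stable family, then some finite subset of $G$ meets every large member of $\cD$.
\end{proposition}
\begin{proof}
Take $E$ and $F$ from Lemma \ref{lem:ladder}, with $\cL$ the collection of large sets, and take $T$ from Lemma \ref{lem:ideal}$(b)$. If $D\in\cD$ is large, then $Dt\inv\cap E$ is large for some $t\in T$. Since $Dt\inv\in\cD$, it meets $F$. So $D$ meets the finite set $FT$.
\end{proof}

\begin{corollary}\label{cor:generic}
If $A\seq G$ is stable, then
\[
A\inv\text{ is generic}\iff A\text{ is large}\iff A\text{ is generic}.
\]
\end{corollary}
\begin{proof}
If $A\inv$ is generic, then finitely many right translates of $A$ cover $G$, so $A$ is large. If $A$ is large, then Proposition \ref{prop:net} gives a finite set $F$ meeting $Ag\inv$ for every $g\in G$. This means $G=F\inv A$, so $A$ is generic. The same two implications for the stable set $A\inv$ close the cycle.
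\end{proof}

\subsection{The structure of stable sets}

For the rest of the section, $\cB$ is a left-invariant Boolean algebra of stable subsets of $G$.

\begin{proposition}\label{prop:structure}
Let $A\in\cB$, and set $H=\{h\in G:Ah\smd A\text{ is small}\}$. Then $H$ is a finite-index subgroup of $G$ and $H\in\cB$. Moreover, $A\smd Y$ is small for some union $Y$ of left cosets of $H$.
\end{proposition}
\begin{proof}
The set $H$ is the stabilizer of the class of $A$ under the right action of $G$ on $\cP(G)/\cI$. So it is a subgroup, and $xH=yH$ if and only if $Ax\inv\smd Ay\inv$ is small.

By Lemma \ref{lem:ramsey} and Proposition \ref{prop:net}, some finite set $F$ meets every large set of the form $Ax\inv\setminus Ay\inv$. The sets $f\inv A$, for $f\in F$, cut $G$ into finitely many cells, all of which are in $\cB$. Suppose $x$ and $y$ are in the same cell. Since
\[
x\in f\inv A\iff f\in Ax\inv,
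\]
both $Ax\inv\setminus Ay\inv$ and $Ay\inv\setminus Ax\inv$ miss $F$. Both are therefore small, and $xH=yH$. Thus every left coset of $H$ is a union of cells. It follows that $H$ has finite index and lies in $\cB$.

Now let $C$ be a left coset of $H$, and suppose $C\cap A$ and $C\setminus A$ are both large. By Lemma \ref{lem:ideal}$(b)$, the set $X=(C\setminus A)\cap(C\cap A)t$ is large for some $t\in G$. Then $C\cap Ct\neq\emptyset$, so $t\in H$. But $X\seq At\setminus A$, so $X$ is small, a contradiction. Hence $C\cap A$ or $C\setminus A$ is small for each of the finitely many cosets $C$. Let $Y$ be the union of those for which $C\setminus A$ is small.
\end{proof}

\subsection{Measures}

Uniqueness of the measure comes from a second use of Lemma \ref{lem:ladder}, together with the packing argument behind Poincar\'e recurrence.

\begin{lemma}\label{lem:null}
Let $\nu$ be a left-invariant probability measure on $\cB$. If $A\in\cB$ and $\nu(A)>0$, then $A$ is large.
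\end{lemma}
\begin{proof}
Take $E$ and $F$ from Lemma \ref{lem:ladder}, applied to the left translates of $A$ and to $\cL=\{X\in\cB:X\seq A,\ \nu(X)>0\}$. Choose a finite set $T\seq G$ of greatest size such that $\nu(sE\cap tE)=0$ for all distinct $s,t\in T$. This is possible because any such set has at most $1/\nu(E)$ elements. For each $g\in G$ there is $t\in T$ with $\nu(gE\cap tE)>0$. As $E\seq A$, we get $t\inv gA\cap E\in\cL$, and so $t\inv gA$ meets $F$. Thus $G=TFA\inv$, and $A$ is large by Corollary \ref{cor:generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:structure}, each $A\in\cB$ differs by a small set from a periodic set $A^\circ$, and $A^\circ\in\cB$. No other periodic set differs from $A$ by a small set, since nonempty periodic sets are large. It follows that $A\mapsto A^\circ$ is a homomorphism of Boolean algebras, so
\[
\mu(A):=d(A^\circ)
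\]
is a probability measure on $\cB$. By Corollary \ref{cor:generic},
\[
\mu(A)>0\iff A^\circ\neq\emptyset\iff A\text{ is large}\iff A\text{ is generic}.
\]
This is $(b)$. Part $(c)$ follows, with $H$ as in Proposition \ref{prop:structure} and $Y=A^\circ$.

We turn to $(a)$. The small sets in $\cB$ are the non-generic ones, so they are closed under left translation. Hence $(gA)^\circ=gA^\circ$, and $\mu$ is left-invariant. Let $\nu$ be any left-invariant probability measure on $\cB$, and let $A$ and $H$ be as in $(c)$. Each left coset of $H$ has $\nu$-measure $1/[G:H]$, and $\nu(A\smd A^\circ)=0$ by Lemma \ref{lem:null}. So $\nu(A)=\nu(A^\circ)=d(A^\circ)=\mu(A)$.

Finally, assume $\cB$ is bi-invariant. Since $\cI$ is right-invariant, $(Ag)^\circ=A^\circ g$, and so $\mu$ is right-invariant. Inversion carries the right-invariant probability measures on $\cB$ bijectively to the left-invariant ones on $\{A\inv:A\in\cB\}$, and by $(a)$ and Remark \ref{rem:translates} there is only one of these. The finitely many conjugates of $H$ all lie in $\cB$, so in $(c)$ we may replace $H$ by their intersection, which is normal.
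\end{proof}

\section{Connected components}\label{sec:CC}

Both remaining theorems can be read off from the homomorphism $A\mapsto A^\circ$ constructed above.

\begin{proof}[Proof of Theorem \ref{thm:types}]
By Proposition \ref{prop:structure}, each $A^\circ$ with $A\in\cB$ is a union of left cosets of $G^0$. So for each such coset $C$, the collection
\[
p_C=\{A\in\cB:C\seq A^\circ\}
\]
is an ultrafilter containing $C$ and no other left coset of $G^0$. Its members have positive measure, and hence are generic. Conversely, a generic type $p$ contains some left coset $C$ of $G^0$, and none of the sets $A\smd A^\circ$. So $A\in p\iff A^\circ\in p\iff C\seq A^\circ$, that is, $p=p_C$. From $(gA)^\circ=gA^\circ$ we get $gp_C=p_{gC}$, which also gives the stabilizers.

If $\cB$ is bi-invariant, then every conjugate of $G^0$ lies in $\cB$ and so contains $G^0$. Thus $G^0$ is normal. For $A\in\cB$, the set $\{x:x\inv A\in p_{C'}\}=\{x:xC'\seq A^\circ\}$ is then a union of cosets of $G^0$. It belongs to $p_C$ if and only if $CC'\seq A^\circ$. Therefore $p_C\ast p_{C'}=p_{CC'}$.
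\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $\cD$ be the generating family. Its members are stable sets by Remark \ref{rem:translates}. The stable sets include $G$, and are closed under differences by Lemma \ref{lem:ramsey}. So $\cB$ is a left-invariant Boolean algebra of stable sets.

The family $\{(D\setminus D')\inv:D,D'\in\cD\}$ is stable and right-invariant, so by Proposition \ref{prop:net} some finite set $F$ meets all of its large members. By Corollary \ref{cor:generic}, the inverse of a large stable set is large. Hence $F\inv$ meets every large set $D\setminus D'$, and so $D^\circ$ is determined by $D\cap F\inv$ for $D\in\cD$. The Boolean algebra $\{A^\circ:A\in\cB\}$ is thus finitely generated, and therefore finite. It contains every finite-index subgroup $H\in\cB$, since $H^\circ=H$. So there are only finitely many such subgroups, and their intersection is the smallest one.
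\end{proof}

\end{document}
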